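# Prescribing the exponential rank inside a saturated model

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Since the work of Hahn, power series fields have been the standard source of nonarchimedean ordered fields. Van den Dries, Macintyre and Marker [DMM1] showed that they provide models of the theory $T_{\rm an}$ of the reals with restricted analytic functions. By [KKS], however, a nonarchimedean field $\mathbb R((G))$ never carries an exponential. F.-V. and S. Kuhlmann [KK] proved that countable unions of such fields yield models of $T_{\rm an}(\exp)$, the theory obtained by adding the exponential function, and that their growth rates can be prescribed. We give a short proof of their theorem. Let us first fix the notation.

Every model of $T_{\rm an}$ contains $\mathbb R$. An element is **finite** if its absolute value is bounded by an integer, and **infinite** otherwise. We write $a\asymp b$ if $a/b$ and $b/a$ are both finite. In a model of $T_{\rm an}(\exp)$, we denote the exponential by $f$, its inverse by $\ell$, and their iterates by $f^n$ and $\ell^n$.

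For a divisible ordered abelian group $G$, we write the elements of the **power series field** $\mathbb R((G))$ as $\sum r_gx^g$, with reverse well ordered support. Thus $x^g$ is infinite if and only if $g>0$. A set of series is **truncation closed** if it contains all initial segments of its members.

The following is the main result of [KK] (Theorem 3 there). The definition of the principal exponential rank is recalled in Section 2.

**Theorem 1** *Let $(K,f)$ be a model of $T_{\rm an}(\exp)$ with principal exponential rank $\tau_0$, and let $\tau\supset\tau_0$ be a totally ordered set extending $\tau_0$. Then there are divisible ordered abelian groups $G_0\subset G_1\subset\cdots$ and an exponential $f_\omega$ on $K_\omega=\bigcup_n\mathbb R((G_n))$ such that:*

*a) $(K_\omega,f_\omega)$ is a model of $T_{\rm an}(\exp)$ with principal exponential rank $\tau$,*

*b) $(K,f)$ has an elementary embedding in $(K_\omega,f_\omega)$ with truncation closed image.*

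Besides compactness and the existence of saturated extensions, we use three published results.

**(A)** $T_{\rm an}$ is model complete and o-minimal [D]. For divisible $G$, Taylor expansion makes $\mathbb R((G))$ a model of $T_{\rm an}$, compatibly with extensions of $G$ ([DMM1], Section 2).

**(B)** Let $U$ be a model of $T_{\rm an}(\exp)$. A $T_{\rm an}$-submodel of $U$ which is closed under $f$ and $\ell$ is an elementary substructure of $(U,f)$ ([DMM1], Section 4).

**(C)** Every model of $T_{\rm an}$ embeds, as such, in some $\mathbb R((G))$ with truncation closed image ([DMM1], [DMM2], extending [MR]; see also [F], Theorem C).

Apart from the o-minimality of $T_{\rm an}$, these results are also used in [KK]. There as here, (C) is the source of truncation closedness.

In [KK], a logarithm is built on a chain of power series fields; see also the later accounts [K], [KT] and the variant [KS]. On this route one must extend the logarithm of $K$ to a larger value group, assemble it from its components, carry the growth axiom along the chain, and recover the rank from maps induced on the value group and its archimedean classes.

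We construct no logarithm. We take the exponents from the additive group of a saturated elementary extension $U$ of $K$, and embed the power series fields in $U$ by sending $x^g$ to $f(g)$. The order, the functional equation, the growth axiom and the agreement with $K$ are then inherited from $U$. Hahn's embedding theorem, the lifting theory for logarithms and the maps $\chi$ and $\zeta$ of [KK] are not needed.

Several ideas are borrowed. From [KK] we keep the shape of the chain, the use of a sequence of generators for each new point of the rank, and the descent along the chain which bounds the rank. Alternating between series expansion and exponentiation inside a given model goes back to Ressayre [R]. The cut argument of Lemma 4 is of the kind used in [DMM1], Sections 3 and 4, and related embeddings appear in [AG] and [F]. What we add is the observation that the whole chain, with its prescribed rank, can be formed inside $U$.

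## 2 Levels and the principal exponential rank

Let $(K,f)$ be a model of $T_{\rm an}(\exp)$. By transfer from $\mathbb R$, we have $a<f(a)$ for all $a$. If $a$ is positive infinite, then so is $\ell a$, and

$$n\,\ell a<a,\qquad na<a^2<f(a)\qquad\text{for all } n\in\mathbb N. \tag{1}$$

Positive infinite elements $a,b$ have the same **level** if $a\le f^n(b)$ and $b\le f^n(a)$ for some $n$. The levels are convex, so they form a totally ordered set, and the levels of a submodel form an ordered subset of it. The elements $a$ and $\ell a$ have the same level, and by (1), so does every positive $b\asymp a$. The level of a negative infinite element will mean that of its absolute value.

Let $v$ be the natural valuation of $K$. The convex subrings $R$ of $K$ correspond bijectively to the convex subgroups $v(R^\times)$ of $vK$. The **principal exponential rank** is the set, ordered by inclusion, of those $R$ such that $f(R)$ is the group of positive units of $R$ and, for some $\gamma\ne0$, the group $v(R^\times)$ is the smallest convex subgroup which contains $\gamma$ and is closed under $va\mapsto vf(a)$. We include a direct proof of the following known description.

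**Lemma 2** *The principal exponential rank is canonically isomorphic to the ordered set of levels.*

Proof: For a convex subring $R$, the following are equivalent:

1) $f(R)\subset R$,
2) $f(R)$ is the group of positive units of $R$,
3) $f(R^\times)\subset R^\times$, that is, $v(R^\times)$ is closed under $va\mapsto vf(a)$.

Indeed, 1) implies 2) because $f(a)^{-1}=f(-a)$ and $|\ell u|\le u+u^{-1}$. Clearly, 2) implies 3). Finally, 3) implies 1) because $0<f(a)<f(1+|a|)$ and $1+|a|\in R^\times$ for $a\in R$.

So the members of the rank are the rings $R_a$ for positive infinite $a$, where $R_a$ is the smallest convex subring containing $a$ and closed under $f$. By (1),

$$R_a=\{b\in K\mid |b|\le f^n(a)\text{ for some }n\}.$$

Hence $R_a\subset R_b$ if and only if the level of $a$ is at most that of $b$. □

From now on we identify the rank $\tau_0$ of $K$ with its set of levels.

**Lemma 3** *For every totally ordered extension $\tau$ of $\tau_0$, there is an elementary extension of $(K,f)$ in whose set of levels $\tau$ embeds over $\tau_0$.*

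Proof: For $s\in\tau_0$, fix a positive $y_s\in K$ of level $s$. For $s\in\tau\setminus\tau_0$, let $y_s$ be a new constant. By compactness, it suffices to satisfy in $K$ any finitely many of the conditions

$$n<y_s,\qquad f^n(y_s)<y_{s'}\quad\text{for } s<s'\qquad(n\in\mathbb N;\ s,s'\in\tau).$$

Suppose that they involve only $s_1<\dots<s_r$ and $n\le N$. Put $z_0=N$. For $i\ge1$, put $z_i=y_{s_i}$ if $s_i\in\tau_0$, and $z_i=f^{N+1}(z_{i-1})$ otherwise. Each $z_{i-1}$ is finite or has a level below $s_i$. Hence $f^N(z_{i-1})<z_i$ in both cases, and $z_1,\dots,z_r$ satisfy the conditions. □

## 3 Evaluating power series in a saturated model

Let $\kappa$ be an uncountable strong limit cardinal and $(U,f)$ a $\kappa$-saturated model of $T_{\rm an}(\exp)$. In this section, "submodel", "embedding" and "elementary" refer to the language of $T_{\rm an}$. By (A), all embeddings between models are elementary.

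An **exponent group** is a $\mathbb Q$-subspace $G$ of $(U,+,<)$ of cardinality $<\kappa$ whose nonzero elements are all infinite. Then also $\mathbb R((G))$ has cardinality $<\kappa$. So by saturation, every partial elementary map from $\mathbb R((G))$ to $U$ extends to an embedding of $\mathbb R((G))$.

An **evaluation over $G$** is an embedding $\varphi:E\to U$ of a submodel $E\subset\mathbb R((G))$ such that

$$x^g\in E\quad\text{and}\quad\varphi(x^g)=f(g)\qquad\text{for all } g\in G.$$

**Lemma 4** *If $G\subset H$ are exponent groups, then every evaluation over $G$ extends to an evaluation over $H$ defined on all of $\mathbb R((H))$.*

Proof: The union of a chain of evaluations is an evaluation over the union of their groups. By Zorn's Lemma, we may therefore assume that the given evaluation $\varphi:E\to U$ over $G$ is maximal among the evaluations over subspaces of $H$. It suffices to show that $G=H$, since saturation then extends $\varphi$ to $\mathbb R((H))$.

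Suppose that $h\in H\setminus G$. Take a positive $a\in E$, with leading exponent $g\in G$. Then $a\asymp x^g$, and thus $\varphi a\asymp f(g)$. Since $h-g$ is infinite, $f(h)/f(g)=f(h-g)$ is infinite if $h>g$ and infinitesimal if $h<g$. Consequently,

$$h>g\ \Longrightarrow\ x^h>a\ \text{ and }\ f(h)>\varphi a,$$

$$h<g\ \Longrightarrow\ x^h<a\ \text{ and }\ f(h)<\varphi a.$$

Thus $\varphi$ carries the cut of $x^h$ in $E$ to the cut of $f(h)$ in $\varphi E$. By o-minimality, a cut in a submodel determines the type over it. So $\varphi$ together with $x^h\mapsto f(h)$ is a partial elementary map, and it extends to an embedding of $\mathbb R((G+\mathbb Qh))$.

This embedding preserves products and positive roots, so it sends $x^{g+qh}$ to $f(g+qh)$ for all $g\in G$ and $q\in\mathbb Q$. It is therefore an evaluation, contrary to the maximality of $\varphi$. □

We denote the ring of finite elements of $U$ by $\mathcal O$.

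**Lemma 5** *If $F$ is the image of an evaluation over $G$, then*

$$\ell(F^{>0})=G\oplus(F\cap\mathcal O).$$

Proof: On each interval $[-k,k]$, the injective map $f(b)=f(b/k)^k$ is definable from the restricted exponential. As $F$ is an elementary submodel of $U$, a finite element $b$ lies in $F$ if and only if $f(b)$ does. Hence $f$ maps $F\cap\mathcal O$ onto $\{u\in F^{>0}\mid u\asymp1\}$. Factoring out the leading monomial of a series shows that $F^{>0}$ consists of the products $f(g)u$ with such $u$ and with $g\in G$. Now apply $\ell$. □

## 4 Passing to the union

We now prove Theorem 1. Choose a strong limit cardinal $\kappa>|K|+|\tau|$, and let $(U,f)$ be a $\kappa$-saturated elementary extension of the model given by Lemma 3. We view $\tau$ as a set of levels of $U$. For each $s\in\tau\setminus\tau_0$ we fix a positive $y_s\in U$ of level $s$.

• **The first field.**

By (C), there is an embedding $\iota:K\to\mathbb R((G))$ of models of $T_{\rm an}$ with truncation closed image. Every term of a series is a difference of two of its truncations. So after shrinking $G$ to the divisible subgroup $\{g\mid x^g\in\iota K\}$, we may assume that $\iota K$ contains every $x^g$.

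The map $g\mapsto\ell(\iota^{-1}x^g)$ embeds the ordered group $G$ in $(K,+,<)$ and sends nonzero elements to infinite ones. We identify $G$ with its image. Then $G\subset K$ is an exponent group, and $\iota^{-1}:\iota K\to U$ is an evaluation over $G$. Put

$$G_0\ :=\ G+\sum_{s\in\tau\setminus\tau_0}\ \sum_{k\ge0}\ \mathbb Q\,\ell^ky_s\ \subset\ U.$$

We claim:

$$\text{every nonzero element of } G_0 \text{ is infinite and has its level in } \tau. \tag{2}$$

Write the element as a finite sum $g+\sum q_{s,k}\,\ell^ky_s$. Each nonzero summand is infinite and has its level in $\tau$. No two of them are $\asymp$-equivalent: either their levels differ, or they belong to the same $s$ and different $k$, and then (1) applies. So the sum is $\asymp$-equivalent to its summand of largest absolute value, which proves (2).

In particular, $G_0$ is an exponent group. By Lemma 4, $\iota^{-1}$ extends to an evaluation $\varphi_0$ defined on $\mathbb R((G_0))$. Its image $F_0$ contains $K$ and $f(G_0)$. Since $\ell^ky_s=f(\ell^{k+1}y_s)$, it follows that $G_0\subset F_0$.

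• **The chain.**

Suppose that we have an exponent group $G_n$ and an evaluation $\varphi_n$ defined on $\mathbb R((G_n))$ whose image $F_n$ contains $G_n$. Since $G_n\cap\mathcal O=\{0\}$, we can choose a $\mathbb Q$-subspace $G_{n+1}\supset G_n$ such that

$$F_n=G_{n+1}\oplus(F_n\cap\mathcal O). \tag{3}$$

This is again an exponent group. By Lemma 4, $\varphi_n$ extends to an evaluation $\varphi_{n+1}$ defined on $\mathbb R((G_{n+1}))$. Its image $F_{n+1}$ contains $F_n$ and hence $G_{n+1}$, so the induction continues.

Put $K_\omega:=\bigcup_n\mathbb R((G_n))$ and $F:=\bigcup_nF_n$. By (A), both are models of $T_{\rm an}$, and $\varphi:=\bigcup_n\varphi_n$ is an isomorphism from $K_\omega$ onto $F$.

• **The exponential and the embedding.**

Lemma 5 and (3) give

$$\ell(F_n^{>0})\ \subset\ F_n\ \subset\ \ell(F_{n+1}^{>0}).$$

So $F$ is closed under $\ell$ and $f$, and $(F,f)\prec(U,f)$ by (B). As $K\subset F$ and $(K,f)\prec(U,f)$, we obtain $(K,f)\prec(F,f)$.

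Set $f_\omega:=\varphi^{-1}\circ f\circ\varphi$. Then $(K_\omega,f_\omega)$ is a model of $T_{\rm an}(\exp)$, and the restriction of $\varphi^{-1}$ to $K$ is an elementary embedding. This restriction is $\iota$, so its image is truncation closed.

• **The rank.**

Every level in $\tau$ occurs in $F$, since $F$ contains $K$ and all $y_s$. Conversely, let $a\in F_n$ be positive infinite. By Lemma 5, the infinite element $\ell a$ differs by a finite element from some $g\in G_n$. Thus $g$ is positive infinite and has the level of $a$. If $n>0$, then $g\in F_{n-1}$ by (3), and we repeat the argument with $g$ in place of $a$. We arrive at an element of $G_0$ having the level of $a$, and this level lies in $\tau$ by (2).

By Lemma 2, $(K_\omega,f_\omega)\simeq(F,f)$ has principal exponential rank $\tau$. The proof of Theorem 1 is complete. □

**Remark 6** The case $K=\mathbb R$, with $G=\{0\}$ and $\tau_0=\emptyset$, is included and does not need (C). It shows that every order type is the principal exponential rank of a countable union of power series fields. Unlike the constructions in [KS] and [KT], our proof gives no explicit formula for the logarithm of a monomial; the theorem does not require one.

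## References

[AG] Aschenbrenner, M. – Goldbring, I.: *Transseries and Todorov–Vernaeve's asymptotic fields*, Arch. Math. Logic **53** (2014), 65–87

[D] van den Dries, L.: *A generalization of the Tarski–Seidenberg theorem, and some nondefinability results*, Bull. Amer. Math. Soc. **15** (1986), 189–193

[DMM1] van den Dries, L. – Macintyre, A. – Marker, D.: *The elementary theory of restricted analytic fields with exponentiation*, Ann. of Math. **140** (1994), 183–205

[DMM2] van den Dries, L. – Macintyre, A. – Marker, D.: *Logarithmic-exponential power series*, J. London Math. Soc. **56** (1997), 417–434

[F] Freni, P.: *Truncations in languages of generalized power series and the structure of $T$-$\lambda$-spherical completions of o-minimal fields*, arXiv:2407.07442

[K] Kuhlmann, S.: *Ordered exponential fields*, Fields Institute Monographs **12**, Amer. Math. Soc. (2000)

[KK] Kuhlmann, F.-V. – Kuhlmann, S.: *The exponential rank of nonarchimedean exponential fields*, arXiv:math/9708212

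[KKS] Kuhlmann, F.-V. – Kuhlmann, S. – Shelah, S.: *Exponentiation in power series fields*, Proc. Amer. Math. Soc. **125** (1997), 3177–3183

[KS] Kuhlmann, S. – Shelah, S.: *$\kappa$-bounded exponential-logarithmic power series fields*, Ann. Pure Appl. Logic **136** (2005), 284–296

[KT] Kuhlmann, S. – Tressl, M.: *Comparison of exponential-logarithmic and logarithmic-exponential series*, Math. Log. Quart. **58** (2012), 434–448

[MR] Mourgues, M.-H. – Ressayre, J.-P.: *Every real closed field has an integer part*, J. Symbolic Logic **58** (1993), 641–647

[R] Ressayre, J.-P.: *Integer parts of real closed exponential fields*, in: Arithmetic, proof theory, and computational complexity, Oxford Univ. Press (1993), 278–288
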